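# Beyond O'Neil's inequality on quantum tori: a Kneser theorem and Riesz–Sobolev bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the O'Neil inequality of Sukochev, Tastankul, Tulenov and Zanin for operator convolution on quantum tori. The new bound is independent of the dimension and of the deformation parameters. It is strictly smaller than O'Neil's bound whenever the singular values of the inputs permit any improvement. It is always within a factor 1.213 of the best possible bound, and it is exactly optimal in two ranges where O'Neil's is not. The main new tool is the sharp inequality $\operatorname{rk}(x\star y)\ge\min(1,\operatorname{rk}x+\operatorname{rk}y)$ for nonzero positive operators.

## 1. Known results and new results

Let $x\in L_1(\mathbb T^d_{\theta_1})$ and $y\in L_1(\mathbb T^d_{\theta_2})$. Their convolution $x\star y\in L_1(\mathbb T^d_{\theta_1+\theta_2})$ has Fourier coefficients $\hat x(n)\hat y(n)$. It preserves positivity and satisfies $\|x\star y\|_1\le\|x\|_1\|y\|_1$ [1]. The best rearrangement inequality known for it is the main theorem of [2], which extends O'Neil's inequality [3]:

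$$\int_0^t\mu(x\star y)\le\int_0^t\mu(x)\int_0^t\mu(y)+t\int_t^1\mu(x)\mu(y),\qquad 0<t<1.\tag{1}$$

Put $d_x(\lambda)=\tau(1_{(\lambda,\infty)}(|x|))$. For a kernel $F$ on $[0,1]^3$, define

$$I_F(x,y;t)=\int_0^\infty\!\!\int_0^\infty F\big(d_x(\lambda),d_y(\nu),t\big)\,d\lambda\,d\nu .$$

By the layer-cake formula, the right side of (1) is $I_O$, where

$$O(a,b,c)=\min(ab,bc,ca).$$

The constant 1 in (1) is optimal. We improve the kernel $O$.

There is a natural limit to any improvement. Let $J_a$ be the centred arc of length $a$ in $\mathbb T=\mathbb R/\mathbb Z$, and let $R(a,b,c)=\int_{J_c}1_{J_a}*1_{J_b}$. This function is symmetric, and for $a\le b\le c$,

$$R(a,b,c)=\begin{cases}ab,&a+b\le c,\\ abc+(1-a)(1-b)(1-c),&a+b+c\ge2,\\ ab-\frac14(a+b-c)^2,&\text{otherwise.}\end{cases}\tag{2}$$

Let $x^\#$ be the symmetric decreasing function on $\mathbb T$ equimeasurable with $\mu(x)$. Apply $x^\#$ and $y^\#$ to the first generators of the two tori. The resulting operators have the same singular values as $x$ and $y$, and for them the left side of (1) equals $I_R$. So no valid bound in terms of singular values lies below $I_R$.

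When $\theta_1=\theta_2=0$, the bound $I_R$ is valid. This is the Riesz–Sobolev inequality, due to Baernstein [4] on the circle and to Tao [5] and Christ–Iliopoulou [6] on compact connected abelian groups. For general deformation parameters I know of no bound better than (1). The sharp quantum Young inequality of Qiu and Xiong [7] concerns Schatten norms on Euclidean phase space, rather than tori.

**Theorem 1.** There is a continuous symmetric function $K$ on $[0,1]^3$, with $R\le K\le O$, such that for all $d,\theta_1,\theta_2,x,y$ and $0<t<1$,

$$\int_0^t\mu(x\star y)\le I_K(x,y;t).\tag{3}$$

For $a\le b\le c$ it has the following properties.

* **(a)** $K<O$ at every point where $R<O$. These are exactly the points with $c<\min(1,a+b)$.
* **(b)** If $a+b+c\le2$, then
$$K(a,b,c)\le\tfrac{\sqrt3}{2}(abc)^{2/3}+\tfrac1{32}abc .$$
Moreover $K\le\frac{729}{601}R$ everywhere. Hence $x\star y\prec\prec1.213\,(x^\#*y^\#)$.
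* **(c)** $K=R$ if $a+b+c\ge2$. Also $K=R$ on a neighbourhood of $(\frac12,\frac12,\frac12)$, for instance when $a,b,c$ are within $10^{-4}$ of $\frac12$.

For comparison, $O=\frac43R$ when $a=b=c\le\frac23$. For two projections of trace $\frac12$ and $t=\frac12$, inequality (1) gives $\frac14$, while (3) gives the optimal value $\frac3{16}$.

Part (a) decides completely when (1) is sharp.

**Corollary 2.** Prescribe $\mu(x)$, $\mu(y)$ and $t$. Let $\Sigma$ be the set of $(\lambda,\nu)$ for which $d_x(\lambda),d_y(\nu),t$ are less than 1 and are the sides of a nondegenerate triangle.

* If $\Sigma$ is null, then equality in (1) is attained with these singular values on every pair of quantum tori.
* Otherwise, the right side of (1) can be lowered by a positive amount independent of $d,\theta_1,\theta_2$.

Indeed, $I_R=I_O$ in the first case and $I_K<I_O$ in the second. If $\mu(x)$ and $\mu(y)$ are continuous and strictly decreasing, the second case holds for every $t\in(0,1)$.

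Part (a) rests on a noncommutative form of Kneser's sumset inequality [8]. Write $\operatorname{rk}x$ for the trace of the range projection of $x$.

**Theorem 3.** For nonzero positive $x\in L_1(\mathbb T^d_{\theta_1})$ and $y\in L_1(\mathbb T^d_{\theta_2})$,

$$\operatorname{rk}(x\star y)\ge\min(1,\operatorname{rk}x+\operatorname{rk}y).$$

Arcs give equality for every pair of ranks. Inequality (1) yields only the lower bound $\max(\operatorname{rk}x,\operatorname{rk}y)$, which is also the form of the quantum sum set estimates in [9, 10].

I expect that $K=R$ everywhere, but I do not prove this. The gap in (a) comes from compactness and is explicit only where (b) or (c) supplies it.

## 2. The kernel $K$

The compactness argument needs groups more general than $\mathbb Z^d$. Let $\Gamma$ be a countable torsion-free abelian group, and let $\sigma$ be a bicharacter on $\Gamma$ with $\sigma(n,n)=1$. Let $M_\sigma$ be the von Neumann algebra on $\ell^2(\Gamma)$ generated by the unitaries $e_n\delta_m=\sigma(n,m)\delta_{n+m}$. Its trace is $\tau(x)=\langle x\delta_0,\delta_0\rangle$, and $\hat x(n)=\tau(xe_n^*)$. The quantum torus is the case $\Gamma=\mathbb Z^d$, $\sigma(n,m)=e^{\pi i\langle n,\theta m\rangle}$.

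The algebra $M_\sigma$ is the commutant of the right translations $\rho_k\delta_m=\sigma(m,k)\delta_{m+k}$. Equivalently, it consists of all bounded matrices of the form

$$x(m,n)=\hat x(m-n)\,\sigma(m,n).\tag{4}$$

Thus convolution is the entrywise product of matrices:

$$x\star y=J^*(x\otimes y)J,\qquad J\delta_n=\delta_n\otimes\delta_n.\tag{5}$$

Transposition $z\mapsto z^T$ is a trace-preserving $*$-anti-isomorphism from $M_\sigma$ onto $M_{\bar\sigma}$.

For $x_i\in M_{\sigma_i}$ with $\sigma_1\sigma_2\sigma_3=1$, define the symmetric trilinear form

$$\Lambda(x_1,x_2,x_3)=\sum_n\hat x_1(n)\hat x_2(n)\hat x_3(n)=\tau\big((x_1\star x_2)x_3^T\big).$$

It is continuous for the $L_2$ norms, and $\Lambda(x_1,x_2,1)=\tau(x_1)\tau(x_2)$.

For finite $F\subset\Gamma$ let $\psi_F=|F|^{-1/2}\sum_{n\in F}\delta_n^{\otimes3}$. By (4), $\Lambda$ is the limit of $\langle(x_1\otimes x_2\otimes x_3)\psi_F,\psi_F\rangle$ along a Følner sequence. Hence $\Lambda\ge0$ on positive triples. By polar decomposition and Cauchy–Schwarz,

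$$|\Lambda(x_1,x_2,x_3)|^2\le\Lambda(|x_1|,|x_2|,|x_3|)\,\Lambda(|x_1^*|,|x_2^*|,|x_3^*|).\tag{6}$$

**Definition.** Let $K(a_1,a_2,a_3)$ be the supremum of $\Lambda(x_1,x_2,x_3)$ over all $d$, all $\theta_1+\theta_2+\theta_3=0$, and all $0\le x_i\le1$ in $L_\infty(\mathbb T^d_{\theta_i})$ with $\tau(x_i)=a_i$.

Positivity gives $K\le O$, and arcs give $K\ge R$. Moving $x_i$ along the segment towards $0$ or $1$ shows that $K$ is nondecreasing and 1-Lipschitz in each variable. Expanding the second term gives

$$\Lambda(x_1,x_2,x_3)+\Lambda(1-x_1,1-x_2,1-x_3)=\prod a_i+\prod(1-a_i).$$

By positivity and (2), $K=R$ when $\sum a_i\ge2$. This is the first assertion of (c).

**Proof of (3).** By truncation and $L_1$-continuity we may assume that $x,y$ are bounded. The left side of (3) is the supremum of $|\Lambda(x,y,z)|$ over $\|z\|_\infty\le1$, $\|z\|_1\le t$. Writing $|x|=\int_0^\infty1_{(\lambda,\infty)}(|x|)\,d\lambda$, and likewise for $|y|$, we get

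$$\Lambda(|x|,|y|,|z|)\le I_K(x,y;t).$$

The adjoints satisfy the same bound. Now apply (6). ∎

It remains to prove Theorem 3 and the estimates for $K$.

## 3. Proof of Theorem 3

Replacing $x,y$ by $\min(x,1),\min(y,1)$ preserves their ranks and decreases $x\star y$. So it suffices to treat bounded operators. We prove the theorem for $x\in M_{\sigma_1}$ and $y\in M_{\sigma_2}$ over any $\Gamma$ as in Section 2.

For closed subspaces $E,F\subset\ell^2(\Gamma)$, let $EF$ be the closed span of the pointwise products $\xi\eta$ with $\xi\in E$, $\eta\in F$. By (5), a vector $\zeta$ lies in $\ker(x\star y)$ exactly when $J\zeta$ is orthogonal to $\overline{\operatorname{ran}}\,x\otimes\overline{\operatorname{ran}}\,y$. Therefore

$$\overline{\operatorname{ran}}(x\star y)=(\overline{\operatorname{ran}}\,x)(\overline{\operatorname{ran}}\,y).\tag{7}$$

We adapt the linear Dyson transform, used for finite-dimensional spaces by Hou–Leung–Xiang [11] and Mirandola–Zémor [12]. That transform multiplies one subspace by a vector of the other, which would destroy the invariance needed to define dimension here. We multiply by stationary Gaussian fields instead.

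Torsion-freeness enters only through the next lemma, whose argument is Elek's [13].

**Lemma 4.** If the range of a projection $r\in M_\sigma$ contains a nonzero finitely supported vector $\zeta$, then $r=1$.

*Proof.* Let $S$ be the support of $\zeta$, and fix a translation-invariant total order on $\Gamma$. The vectors $\rho_k\zeta$ lie in the range of $r$. Their supports have distinct maxima, so they are linearly independent. For finite $F\subset\Gamma$, it follows that

$$|F|\le\operatorname{Tr}(1_{F+S}\,r\,1_{F+S})=\tau(r)\,|F+S|.$$

A Følner sequence gives $\tau(r)=1$. ∎

### Stationary subspaces

Let $\Gamma$ act on a standard probability space $\Omega$, preserving the measure. Let $S_k$ be the ordinary shift, $(S_k\xi)(n)=\xi(n-k)$. Consider the bounded measurable operator fields on $\ell^2(\Gamma)$ that satisfy $T(k\omega)=S_kT(\omega)S_k^{-1}$. They form a von Neumann algebra $\mathcal N$ with faithful normal tracial state $T\mapsto\mathbb E\,T(0,0)$.

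A *stationary subspace* $E$ is the random range of a projection $P_E\in\mathcal N$. Put $\dim E=\mathbb E\,P_E(0,0)$. Intersections, closed sums $E\vee F$ and products $EF$ of stationary subspaces are stationary. As in any finite von Neumann algebra, dimension is continuous along monotone sequences, and

$$\dim(E\vee F)+\dim(E\cap F)=\dim E+\dim F.\tag{8}$$

We say that $E$ has *full support* if almost surely no coordinate vanishes identically on $E$. A random sequence $m$ is *stationary* if $m(k\omega)=S_km(\omega)$. Statements about random objects hold almost surely.

Let $m$ be stationary and nowhere zero, possibly unbounded. Put

$$G_j=\{n:1/j\le|m(n)|\le j\},\qquad E^{(j)}=E\cap\ell^2(G_j).$$

Define $mE$ to be the closure of $\{m\xi:\xi\in\bigcup_jE^{(j)}\}$.

**Lemma 5.**

1. The map $E\mapsto mE$ is a lattice automorphism with inverse $E\mapsto m^{-1}E$. It preserves dimension and full support.
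2. $(mE)F=m(EF)$.
3. If $\xi\in E$ and $m\xi\in\ell^2$, then $m\xi\in mE$.

*Proof.* By (8), $\dim E^{(j)}\ge\dim E-\mathbb P(0\notin G_j)$. Thus $\bigcup_jE^{(j)}$ is dense in $E$, and full support is preserved.

On $E^{(j)}$, multiplication by $m$ agrees with the invertible element $m1_{G_j}+1_{\Gamma\setminus G_j}$ of $\mathcal N$. Letting $j\to\infty$ gives $\dim mE=\dim E$. The space $m^{-1}(mE)$ contains every $E^{(j)}$ and has dimension $\dim E$, so it equals $E$. The same holds with $m$ and $m^{-1}$ exchanged. Both maps preserve inclusions, which proves part 1.

If $\xi\in E^{(j)}$ and $\eta\in F$, then $\xi\eta\in(EF)^{(j)}$. Hence $(mE)F\subset m(EF)$. Applying this to $m^{-1}$ and $mE$ gives the reverse inclusion.

Finally, $\bar m^{-1}E^\perp$ is orthogonal to $mE$ and has complementary dimension, so it equals $(mE)^\perp$. A vector $m\xi$ as in part 3 is orthogonal to it. ∎

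Suppose $E$ has full support. Enlarge $\Omega$ by independent standard complex Gaussians $(g_k)_{k\in\Gamma}$, on which $\Gamma$ acts by shifts. The *Gaussian sample* of $E$ is the stationary sequence

$$w(n)=\sum_kg_kP_E(n,k).$$

Conditionally on the original space, $w(n)$ is a complex Gaussian of variance $P_E(n,n)\in(0,1]$. So $w$ is nowhere zero and $\mathbb E|w(0)|^4\le2$.

If $\eta\in\ell^2$ is a random vector on the original space, then

$$w\eta=\sum_kg_k\,(P_E\delta_k)\,\eta.\tag{9}$$

This series converges in $\ell^2$ in conditional mean square, because $\sum_k\|(P_E\delta_k)\eta\|^2\le\|\eta\|^2$.

Let $F$ be a stationary subspace on the original space. By (9), $wP_F\delta_l\in EF$ for every $l$. Lemma 5(3) then gives $P_F\delta_l\in w^{-1}(EF)$. Hence

$$wF\subset EF.\tag{10}$$

### Step 1: making the ranges stationary

Let $\chi_1,\chi_2$ be independent Haar-distributed characters of $\Gamma$, and let $k\in\Gamma$ act by $\chi_i\mapsto\sigma_i(k,\cdot)\chi_i$. Put

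$$V=\chi_1\,\overline{\operatorname{ran}}\,x,\qquad W=\chi_2\,\overline{\operatorname{ran}}\,y,\qquad Z=VW.$$

These subspaces are stationary by (4) and the identity $\sigma(m-k,n-k)=\sigma(k,m-n)\sigma(m,n)$. The spaces $V,W$ have full support and dimensions $a=\operatorname{rk}x$, $b=\operatorname{rk}y$. By (7), $Z=\chi_1\chi_2\,\overline{\operatorname{ran}}(x\star y)$, so $\dim Z=\operatorname{rk}(x\star y)$.

Assume $\dim Z<1$. By Lemma 4, $Z$ contains no nonzero finitely supported vector. We must show that $\dim Z\ge a+b$.

### Step 2: the iteration

We construct stationary subspaces $V_j,W_j$ such that $W_j$ has full support and

$$W_j\subset Z,\qquad V_jW_j\subset Z,\qquad\dim V_j+\dim W_j=a+b.\tag{11}$$

Let $v$ be a Gaussian sample of $V$, and put $V_0=v^{-1}V$, $W_0=vW$. Lemma 5 and (10) give (11) for $j=0$.

Given $V_j$ and $W_j$, take a Gaussian sample $w_j$ of $W_j$, using fresh Gaussians. Put

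$$V_{j+1}=V_j\cap w_j^{-1}W_j,\qquad W_{j+1}=W_j\vee w_jV_j.$$

Since $w_jV_{j+1}=w_jV_j\cap W_j$, identity (8) shows that the sum of the dimensions is unchanged. By (10), $w_jV_j\subset W_jV_j\subset Z$, so $W_{j+1}\subset Z$. Finally, $V_{j+1}W_j\subset Z$, and Lemma 5(2) gives

$$V_{j+1}(w_jV_j)=(w_jV_{j+1})V_j\subset W_jV_j\subset Z.$$

This proves (11) for $j+1$.

All these objects live on $\widehat\Gamma^2\times(\mathbb C^\Gamma)^{\mathbb N}$. Put $V_\infty=\bigcap_jV_j$ and $W_\infty=\bigvee_jW_j$. Then $W_\infty\subset Z$ has full support, and $\dim V_\infty+\dim W_\infty=a+b$. It suffices to show that $V_\infty=0$.

### Step 3: $V_\infty W_\infty\subset W_\infty$

Let $P_j,Q_j$ be the projections onto $V_j,W_j$. Put $\Delta_j=Q_{j+1}-Q_j$ and $\varepsilon_j=\mathbb E\,\Delta_j(0,0)$. Then $\sum_j\varepsilon_j\le1$. Using (9), and then $w_jP_j\delta_l\in W_{j+1}$, we obtain

$$\begin{aligned}
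\mathbb E\sum_{k,l}\big|\langle(Q_j\delta_k)(P_j\delta_l),(1-Q_j)\delta_0\rangle\big|^2
&=\mathbb E\sum_l|\langle w_jP_j\delta_l,(1-Q_j)\delta_0\rangle|^2\\
&=\mathbb E\sum_l|\langle w_jP_j\delta_l,\Delta_j\delta_0\rangle|^2\\
&\le\mathbb E\sum_n|w_j(n)|^2|\Delta_j(n,0)|^2\\
&=\mathbb E\big[|w_j(0)|^2\Delta_j(0,0)\big]\le\sqrt{2\varepsilon_j}.
\end{aligned}$$

The last equality shifts the $n$-th term by $-n$ and uses $\Delta_j^2=\Delta_j$. The last inequality is Cauchy–Schwarz.

The projections $P_j,Q_j$ converge strongly to $P_{V_\infty},P_{W_\infty}$. Fatou's lemma therefore shows that $(1-P_{W_\infty})\delta_0\perp V_\infty W_\infty$. By stationarity the same holds with any $\delta_n$ in place of $\delta_0$. This proves the inclusion.

### Step 4: conclusion

Suppose $V_\infty\ne0$ with positive probability, and fix a typical such sample point. Choose $\xi\in V_\infty$ and $n_0\in\Gamma$ with $\xi(n_0)=1=\|\xi\|_\infty$. Choose $\eta\in W_\infty$ with $\eta(n_0)\ne0$.

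By Step 3, $((1+\xi)/2)^N\eta\in W_\infty$ for every $N$. These vectors converge in $\ell^2$ to $1_{\{\xi=1\}}\eta$. This limit is nonzero, and it is finitely supported because $\xi\in\ell^2$. It lies in $Z$, a contradiction. ∎

## 4. Proof of Theorem 1(a)

**Proposition 6.** Let $a_1,a_2,a_3\in(0,1]$ with $\sum a_i>1$. There is $\varepsilon>0$ such that $\Lambda(x_1,x_2,x_3)\ge\varepsilon$ on all quantum tori, whenever $0\le x_i\le1$ and $\tau(x_i)=a_i$.

*Proof.* Suppose instead that triples $x_i^{(k)}\in M_{\sigma_i^{(k)}}$ over $\mathbb Z^{d_k}$ have $\Lambda\to0$. Fix a free ultrafilter $\mathcal U$. The ultraproduct $G=\prod_{\mathcal U}\mathbb Z^{d_k}$ is a torsion-free abelian group. For $n=[n_k]$ and $m=[m_k]$ in $G$, put

$$\sigma_i(n,m)=\lim_{\mathcal U}\sigma_i^{(k)}(n_k,m_k),\qquad\phi_i(n)=\lim_{\mathcal U}\widehat{x_i^{(k)}}(n_k).$$

Since $\sum_n|\phi_i(n)|^2\le1$, the supports of the $\phi_i$ generate a countable subgroup $\Gamma$. Every finite principal submatrix of $(\phi_i(m-n)\sigma_i(m,n))_{m,n\in\Gamma}$ lies between $0$ and $1$. By (4), these matrices define $x_i\in M_{\sigma_i}$ with $0\le x_i\le1$ and $\tau(x_i)=a_i$.

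We claim that $\Lambda(x_1,x_2,x_3)=0$. Fix $N$. For each $k$, list $N$ frequencies at which $|\widehat{x_1^{(k)}}|$ is largest. Off this list the coefficients of $x_1^{(k)}$ are at most $N^{-1/2}$ in modulus. By Cauchy–Schwarz, the unlisted frequencies contribute at most $N^{-1/2}$ to $\Lambda$.

The lists define $N$ distinct elements of $G$, off which $|\phi_1|\le N^{-1/2}$. So the same tail bound holds for the limit triple. The $N$ listed terms converge along $\mathcal U$. Hence $|\Lambda(x_1,x_2,x_3)|\le2N^{-1/2}$ for every $N$, which proves the claim.

The positive operators $x_1\star x_2$ and $x_3^T$ thus have orthogonal ranges. Therefore

$$\operatorname{rk}(x_1\star x_2)\le1-a_3<\min(1,a_1+a_2).$$

Since $\operatorname{rk}x_i\ge a_i$, this contradicts the result of Section 3. ∎

Now let $a\le b\le c<\min(1,a+b)$. Proposition 6 applies to $(a,b,1-c)$. For positive contractions $x,y,z$ of traces $a,b,c$, it gives

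$$\Lambda(x,y,z)=ab-\Lambda(x,y,1-z)\le ab-\varepsilon.$$

Hence $R\le K<O$ at $(a,b,c)$. At all other points (2) gives $R=O$. ∎

## 5. Proof of Theorem 1(b)

### Decomposition into circles

A *line* in $\mathbb Z^d$ is a subgroup $\ell=\mathbb Zn_0$ with $n_0$ primitive. Each nonzero frequency lies on exactly one line. Since $e_{jn_0}=e_{n_0}^j$, each line generates a copy of $L_\infty(\mathbb T)$, whatever $\theta$ is. Let $\mathcal E_\ell$ be the trace-preserving conditional expectation onto this copy. It keeps exactly the Fourier coefficients on $\ell$. For $0\le x_i\le1$ of trace $a_i$, we therefore have

$$\Lambda(x_1,x_2,x_3)-a_1a_2a_3=\sum_\ell L_\ell,\qquad L_\ell=\Lambda_{\mathbb T}(\mathcal E_\ell x_1,\mathcal E_\ell x_2,\mathcal E_\ell x_3)-a_1a_2a_3.\tag{12}$$

Here $\Lambda_G(f_1,f_2,f_3)=\iint_{G^2}f_1(u)f_2(v)f_3(-u-v)\,du\,dv$ for $G=\mathbb T$ or $\mathbb R$.

We use two classical inequalities.

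* The Riesz–Sobolev inequality on the circle ([4]; [6, Theorem 1.1]): $\Lambda_{\mathbb T}(1_A,1_B,1_C)\le R(|A|,|B|,|C|)$.
* The sharp Young inequality [14, 15]: $|\Lambda_{\mathbb R}(f_1,f_2,f_3)|\le\kappa\prod\|f_i\|_{3/2}$, where $\kappa=\sqrt3/2$.

Fix $\ell$ and put $f_i=\mathcal E_\ell x_i:\mathbb T\to[0,1]$. Let $\lambda_1,\lambda_2,\lambda_3$ be independent and uniform on $[0,1]$, and let $s_i=|\{f_i>\lambda_i\}|$. The $s_i$ are independent, with $\mathbb Es_i=a_i$. The layer-cake formula gives

$$\Lambda_{\mathbb T}(f_1,f_2,f_3)\le\mathbb E\,R(s_1,s_2,s_3).\tag{13}$$

A set of measure $s$ has nonconstant Fourier coefficients of modulus at most $\sin(\pi s)/\pi$, and $\sin\pi s\le4s(1-s)$. Hence

$$|\hat f_i(j)|\le\tfrac4\pi\,\mathbb E\,s_i(1-s_i)\qquad(j\ne0).\tag{14}$$

### The explicit bound

Put $m=(a_1a_2a_3)^{1/3}$ and $\bar a=\frac13\sum a_i$, so that $m\le\bar a\le\frac23$. We may assume $m>0$. If $\max a_i\ge m/\kappa$, then $K\le O\le\kappa m^2$ and we are done. Otherwise, since $\min a_i\le m$,

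$$\kappa\bar a\le\tfrac{2+\kappa}3\,m<\tfrac{31}{32}\,m.\tag{15}$$

For a fixed line put

$$v_i=\int f_i^2-a_i^2,\qquad q_\ell=\frac13\sum_i\frac{v_i}{a_i},\qquad w_i=\frac{\mathbb Es_i^2}{a_i}\in[0,1].$$

Parseval's identity and $\tau(x_i^2)\le a_i$ give $\sum_\ell q_\ell\le1-\bar a$. Let $H=\kappa m^2-\frac{31}{32}m^3$, which is positive. We claim that

$$L_\ell\le\frac{H\,q_\ell}{1-\bar a}.\tag{16}$$

Summing (16) in (12) gives $\Lambda\le m^3+H=\kappa m^2+m^3/32$, as required.

*Case 1: $w_1w_2w_3\le\frac18$.* By (2), $R(s_1,s_2,s_3)$ is the value of $\Lambda_{\mathbb R}$ on centred intervals of lengths $s_i$, plus $\frac14(\sum s_i-2)_+^2$. Also $(\sum s_i-2)_+\le s_1s_2s_3$. Apply (13), and then Young's inequality to the symmetric decreasing rearrangements of the $f_i$ on $\mathbb R$. This gives

$$\Lambda_{\mathbb T}(f_1,f_2,f_3)\le\kappa\prod\|f_i\|_{3/2}+\tfrac14m^3w_1w_2w_3.$$

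Since $\|f_i\|_{3/2}^3\le\|f_i\|_1\|f_i\|_2^2=a_i^2(a_i+v_i/a_i)$, the AM–GM inequality yields

$$L_\ell\le\kappa m^2(\bar a+q_\ell)-\tfrac{31}{32}m^3.$$

The right side is affine in $q_\ell\in[0,1-\bar a]$. It is negative at $0$ by (15), and it equals $H$ at $1-\bar a$. This proves (16).

*Case 2: $w_1w_2w_3>\frac18$.* By AM–GM, $\prod(1-w_i)^{1/3}\le1-\prod w_i^{1/3}<\frac12$. So (14) gives $\prod_i|\hat f_i(j)|^{1/3}\le\frac2\pi m$ for $j\ne0$. By Hölder's inequality,

$$L_\ell\le\tfrac2\pi m\sum_{j\ne0}\prod_i|\hat f_i(j)|^{2/3}\le\tfrac2\pi m\,(v_1v_2v_3)^{1/3}\le\tfrac2\pi m^2q_\ell.$$

Finally, $\frac2\pi(1-\bar a)\le\frac2\pi(1-m)\le\kappa-\frac{31}{32}m$. The last inequality is affine in $m$ and holds at $m=0$ and $m=\frac23$. This proves (16).

### Comparison with $R$

Let $a\le b\le c$. We already know that $K=R$ unless $c<a+b$ and $a+b+c<2$. In that range put $r=ab/c^2\in(0,1]$. Since $0<a+b-c\le ab/c$, formula (2) gives $R\ge ab(1-r/4)$. Since $\kappa+m/32<\frac89$, we get

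$$\frac KR\le\frac{\min(1,\frac89r^{-1/3})}{1-r/4}.$$

The function $r^{1/3}(1-r/4)$ increases on $(0,1]$. So the right side is largest at $r=(8/9)^3$, where it equals $\frac{729}{601}$. ∎

## 6. The exact kernel near $(\frac12,\frac12,\frac12)$

We now finish the proof of (c). If all Fourier coefficients are small, a direct estimate suffices. Otherwise we restrict to the line through a largest coefficient. The variances of the $s_i$ then reduce the right side of (13) by enough to pay for all the other lines.

Let $0\le x_i\le1$ have trace $a_i$. Put $X_i=2x_i-1$ and $\bar A_i=2a_i-1$, and assume $|\bar A_i|\le\eta:=2\cdot10^{-4}$. For $A\in[-1,1]^3$ define

$$C(A)=\sum_{\epsilon\in\{\pm1\}^3,\ \epsilon_1\epsilon_2\epsilon_3=1}(\epsilon\cdot A-1)_+^2,\qquad T(A)=\tfrac12\big(1-|A|^2+C(A)\big).$$

Expanding and using (2), we obtain an identity valid for arbitrary traces:

$$\Lambda(X_1,X_2,X_3)-T(\bar A)=8\big(\Lambda(x_1,x_2,x_3)-R(a_1,a_2,a_3)\big).$$

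Here $C(\bar A)=0$, so we must prove

$$\Lambda(X_1,X_2,X_3)\le\tfrac12(1-|\bar A|^2).\tag{17}$$

For a line $\ell$, put $F_i=\mathcal E_\ell X_i$ and $A_i=2s_i-1$, with $s_i$ as in Section 5. The $A_i$ are independent with means $\bar A_i$. Put $u_i=\operatorname{Var}A_i$ and $U=\sum u_i$. In this notation (13) and (14) give

$$\Lambda_{\mathbb T}(F_1,F_2,F_3)\le\mathbb E\,T(A)=\tfrac12\big(1-|\bar A|^2-U+\mathbb E\,C(A)\big),\tag{18}$$

$$|\hat F_i(j)|\le\tfrac2\pi(1-u_i)\qquad(j\ne0).\tag{19}$$

**Lemma 7.** $\displaystyle\sum_{n\notin\ell}|\hat X_i(n)|^3\le\tfrac54u_i$.

*Proof.* Drop the index $i$ and write $\mathbb Z^d=\ell\oplus\Gamma'$. For $k\in\Gamma'$ let $Y_k=\mathcal E_\ell(Xe_k^*)\in L_\infty(\mathbb T)$. Then $X=\sum_kY_ke_k$ and $Y_0=F$. Also $\sum_k|Y_k|^2=\mathcal E_\ell(XX^*)\le1$.

Put $N_k=\sum_{n\in k+\ell}|\hat X(n)|^3$. Since $X$ is self-adjoint, $N_k=N_{-k}$. The Hausdorff–Young inequality on $\mathbb T$ gives $N_k^{1/2}\le\int|Y_{\pm k}|^{3/2}$ for either sign. Averaging over the sign and using concavity,

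$$N_k^{1/2}\le2^{-3/4}\int r_k^{3/2},\qquad r_k^2=|Y_k|^2+|Y_{-k}|^2.$$

Sum over the pairs $\{k,-k\}$ with $k\ne0$. Minkowski's inequality gives

$$\sum_{k\ne0}N_k\le\frac1{\sqrt2}\Big(\int\Big(\sum_{\{k,-k\}}r_k^3\Big)^{1/2}\Big)^2\le\frac1{\sqrt2}\Big(\int\Phi(F)\Big)^2,$$

where $\Phi(t)=(1-t^2)^{3/4}$.

We have $A=2|\{F>t\}|-1$ with $t$ uniform on $[-1,1]$. Since $\mathbb E\,\Phi'(t)=0$, the layer-cake formula gives

$$\int\Phi(F)=\mathbb E[\Phi'(t)(1+A)]=\mathbb E[\Phi'(t)(A-\bar A)].$$

Moreover $\mathbb E\,\Phi'(t)^2=\frac98\int_{-1}^1t^2(1-t^2)^{-1/2}dt=\frac{9\pi}{16}$. Cauchy–Schwarz and $\frac{9\pi}{16\sqrt2}<\frac54$ finish the proof. ∎

**Lemma 8.** $\mathbb E\,C(A)\le\frac49U^2+16\eta U$.

*Proof.* We first show that for $B\in[-1,1]^3$,

$$C(B)\le\frac43\Big(\sum_{i<j}B_i^2B_j^2+B_1B_2B_3\sum_i|B_i|\Big).\tag{20}$$

Both sides are invariant under permutations and under changing two signs. So take $B=(p,q,\pm r)$ with $p\ge q\ge r\ge0$. Then $C(B)=(p+q\pm r-1)_+^2$. Put $\alpha=pq$, $\beta=pr$, $\gamma=qr$.

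With the minus sign, the right side of (20) is

$$\tfrac23\big[(\alpha-\beta)^2+(\beta-\gamma)^2+(\alpha-\gamma)^2\big]\ge(\alpha-\gamma)^2.$$

This suffices because $\alpha-\gamma=q(p-r)\ge q+(p-r)-1$.

With the plus sign, the right side of (20) is

$$\tfrac23\big[(\alpha+\beta)^2+(\alpha+\gamma)^2+(\beta+\gamma)^2\big]\ge\tfrac23(\alpha+\beta)^2+\tfrac13(\alpha+\beta+2\gamma)^2\ge(\alpha+\beta+\tfrac23\gamma)^2.$$

From $(1-p)(1-q)(1-r)\ge0$ we get $p+q+r-1\le\alpha+\beta+(1-p)\gamma$. If $p+q+r>1$, then $1-p\le\frac23$. This proves (20).

Apply (20) to $B=(A-\bar A)/(1+\eta)$. Its coordinates are independent and centred, so the last term of (20) has mean zero. Hence

$$\mathbb E\,C(B)\le\tfrac43\sum_{i<j}u_iu_j\le\tfrac49U^2.$$

With $z=\epsilon\cdot B$ we have $\epsilon\cdot A\le z+6\eta$, and

$$(z-1+6\eta)_+^2-(z-1)_+^2\le12\eta\,(z-1+6\eta)_+\le\frac{3\eta z^2}{1-6\eta}\le4\eta z^2.$$

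Since $\sum_\epsilon(\epsilon\cdot B)^2=4|B|^2$ and $\mathbb E|B|^2\le U$, the lemma follows. ∎

**Lemma 9.** Let $X$ be a self-adjoint contraction, and let $n,n'$ be nonzero frequencies with $n'\ne\pm n$. If $\alpha^2+\beta^2=2$ and $0<\alpha/2\le\beta\le\alpha$, then

$$\alpha|\hat X(n)|+\beta|\hat X(n')|\le\tfrac{71}{72}.$$

*Proof.* For suitable unimodular $\zeta,\zeta'$, the left side equals $\tau(Xh)$, where $h=\alpha\operatorname{Re}(\zeta e_n)+\beta\operatorname{Re}(\zeta'e_{n'})$. It is therefore at most $\|h\|_1$. Note that $\tau(h^2)=1$ and $\|h\|_\infty\le2$.

If $n,n'$ are linearly independent, the coefficients of $h^2$ at $\pm2n$ and $\pm2n'$ give

$$\|h^2-1\|_2^2\ge(\alpha^4+\beta^4)/8\ge\tfrac14.$$

Otherwise, change signs so that $n,n'$ point in the same direction. Then $e_n$ and $e_{n'}$ commute, and the coefficients at $\pm(n+n')$ give

$$\|h^2-1\|_2^2\ge\alpha^2\beta^2/2\ge\tfrac8{25}>\tfrac14.$$

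In both cases $2-2\|h\|_1=\||h|-1\|_2^2\ge\frac19\|h^2-1\|_2^2\ge\frac1{36}$. ∎

**Proof of (17).** Put $\gamma(n)=\frac13\sum_i|\hat X_i(n)|$. List its values on the pairs $\{n,-n\}$, $n\ne0$, as $\gamma_1\ge\gamma_2\ge\cdots$. Parseval's identity and AM–GM give

$$\sum_j\gamma_j^2\le\tfrac12,\qquad\Lambda(X_1,X_2,X_3)\le\eta^3+2\sum_j\gamma_j^3.$$

*Suppose $\gamma_1\le0.56$.* We claim that $\gamma_1^2+\gamma_2^2\le0.4863$. This is clear if $\gamma_2\le\gamma_1/2$. Otherwise apply Lemma 9 to each $X_i$, with $(\alpha,\beta)$ proportional to $(\gamma_1,\gamma_2)$, and average over $i$. This gives $\gamma_1^2+\gamma_2^2\le\frac12(\frac{71}{72})^2<0.4863$.

Thus $(\gamma_j^2)$ is weakly majorized by $(0.3136,\,0.1727,\,0.0137,\,0,\dots)$. Since $t^{3/2}$ is increasing and convex,

$$\sum_j\gamma_j^3\le0.3136^{3/2}+0.1727^{3/2}+0.0137^{3/2}<0.2491.$$

Hence $\Lambda(X_1,X_2,X_3)<0.499<\frac12(1-3\eta^2)$, which gives (17).

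*Suppose $\gamma_1>0.56$.* Let $\ell$ be the line through a frequency at which $\gamma_1$ is attained. By (19), $0.56<\frac2\pi(1-U/3)$, so $U<0.362$. Lemma 8 gives

$$\mathbb E\,C(A)\le(0.161+0.0032)\,U\le U/6.$$

By AM–GM and Lemma 7, the frequencies outside $\ell$ contribute at most $\frac5{12}U$ to $\Lambda$. Adding this to (18),

$$\Lambda(X_1,X_2,X_3)\le\tfrac12(1-|\bar A|^2)-\tfrac12U+\tfrac1{12}U+\tfrac5{12}U=\tfrac12(1-|\bar A|^2).$$

This proves (17) and completes the proof of Theorem 1. ∎
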